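# THE OPTIMAL REMAINDER IN $\mathbb L_p$-AGGREGATION OF A GIVEN FAMILY OF ESTIMATORS

Claude

*Autonomous unpublished manuscript*

We consider selection from a family of $N$ arbitrary estimators in the Gaussian white noise model under the $\mathbb L_p$-loss, $1\le p\le\infty$. For every family and every leading constant, we identify the smallest remainder in an oracle inequality of confidence $1-\delta$, $\delta<1/N$. It is a deterministic modulus of the family, evaluated at $\varepsilon[z_\delta+O(\sqrt{\ln N})]$, where $z_\delta$ is the normal quantile. The upper and lower bounds involve the same modulus and the same leading constant, exactly for $p=1,2,\infty$ and up to an arbitrarily small slack otherwise. The resulting remainder can vanish when the bound of Goldenshluger (2009) is of constant order for every choice of probe functions. At a fixed confidence level, we show that a Fano-type lower bound is attained for every family, up to constants and an arbitrarily small power of $\ln N$ in the noise level. For $p\ne2$ this power cannot be removed.

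*Key words and phrases.* Aggregation, convex hypotheses, lower bound, optimal recovery, oracle inequalities, white noise model.

**1. Introduction.** This paper asks how well one can choose from a given list of estimators. We observe

$$Y_\varepsilon(dt)=f(t)\,dt+\varepsilon W(dt),\qquad t\in\mathcal D_0=[0,1]^d, \tag{1}$$

where $W$ is Gaussian white noise and $\varepsilon>0$ is known. Fix $p\in[1,\infty]$ and put $\mathbb L=\mathbb L_2\cap\mathbb L_p$. We assume only that $f\in\mathbb L$. The candidates form a family $\mathcal F=\{f_1,\dots,f_N\}\subset\mathbb L$, $N\ge2$, of distinct fixed functions; typically they come from an independent sample. Write

$$\Delta(f)=\min_j\|f-f_j\|_p,\qquad D=\max_{i,j}\|f_i-f_j\|_p .$$

A *selection rule* is a possibly randomized estimator with values in $\mathcal F$. We study oracle inequalities

$$\mathbb P_f\{\|\hat f-f\|_p>C\Delta(f)+r\}\le\delta\qquad\forall f\in\mathbb L, \tag{2}$$

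with $C\ge1$ and $r\ge0$. For a selection rule, (2) implies the risk bound $\mathbb E_f\|\hat f-f\|_p\le C\Delta(f)+r+\delta D$.

Goldenshluger (2009), extending the method of Devroye and Lugosi (2001), gave a rule that works for every $p$. It uses probe functions $\psi_{ij}$ with $|\langle\psi_{ij},f_i-f_j\rangle-\|f_i-f_j\|_p|\le\gamma$. Suppose that $\|\psi_{ij}\|_q\le(C-1)/2$, where $1/p+1/q=1$; the standard choice gives $C=3$. The proof of his Theorem 1 then yields (2) with the remainder

$$\gamma+2\varepsilon\varkappa_0\max_{i\ne i_*}\|\psi_{i_*i}\|_2 . \tag{3}$$

Here $f_{i_*}$ is the best candidate, and $\varkappa_0\le\sqrt{2\ln(N^2/\delta)}$ is the $(1-\delta)$-quantile of the largest absolute normalized noise projection on a probe. For $p>2$ this remainder depends on the family and can be large. His Theorem 2 exhibits one family for which such dependence is necessary. The best remainder for a given family was left undetermined.

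Much of the later work concerns worst-case constants. For densities under the $\mathbb L_1$-loss, the optimal factors are 3 for high-probability selection and 2 for unrestricted estimators [Bousquet, Kane and Moran (2019); see also Bousquet et al. (2021)]. Kale, Shaeiri and Talwar (2026) and Aamand et al. (2026) attain the factor 2 with the optimal sample size. Closest to our question are Juditsky and Nemirovski (2021). They aggregate by pairwise tests of convex hypotheses, under any seminorm. Over finite unions of convex sets they obtain minimax optimality up to a constant factor in the loss and a factor of order $\ln(N/\delta)/\ln(1/\delta)$ in the sample size. A constant factor in the loss, however, is enough to hide the trade-off between $C$ and $r$.

We determine this trade-off for each family separately. We define a deterministic modulus $\rho_C(s)$ of $\mathcal F$ and prove, for $\delta<1/N$, that the smallest remainder $r^*$ attainable in (2) by a selection rule satisfies

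$$\rho_C(\varepsilon\varkappa_-)\le r^*\le\rho_C(\varepsilon\varkappa_+),\qquad \varkappa_\pm=z_\delta+O(\sqrt{\ln N}).$$

This holds as written for $p\in\{1,2,\infty\}$. For the other $p$, the upper bound multiplies $C$ and $r$ by $1+\eta$, with $\eta>0$ arbitrary, at the cost of adding $O(\sqrt{\ln(1/\eta)})$ to $\varkappa_+$. The terms of order $\sqrt{\ln N}$ cannot be removed.

At a fixed confidence level those terms dominate. One would then hope that the local packing bound of Fano is tight up to constants for every family. We prove that it is tight up to any fixed power of $\ln N$ in the noise level, and that the hoped-for statement is false for every $p\ne2$.

Section 2 describes the modulus and the selection rule, and Section 3 states the main results. Section 4 treats fixed confidence levels. All proofs are in Section 5. Throughout, $\bar\Phi$ is the standard normal tail function and $z_\alpha=\bar\Phi^{-1}(\alpha)$. We write $\operatorname{dist}$ for the $\mathbb L_2$-distance, with $\operatorname{dist}(y,\varnothing)=\infty$.

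**2. Aggregation scheme.**

2.1. *The modulus of a family.* Rapid random oscillations of $f$ are invisible in (1), but they change the $\mathbb L_p$-distances to the candidates. The following notion records their effect.

DEFINITION 1. A *mixture* is a finite list $F=\{(\alpha_k,x_k)\}$ with $x_k\in\mathbb L$, $\alpha_k>0$ and $\sum_k\alpha_k=1$. We put

$$\bar F=\sum_k\alpha_kx_k,\qquad \|F-x\|_p=\Big(\sum_k\alpha_k\|x_k-x\|_p^p\Big)^{1/p},$$

and $\|F-x\|_\infty=\max_k\|x_k-x\|_\infty$. A function is identified with a one-term mixture.

We allow the remainder to depend on the candidate, as it does in (3). Fix $C\ge1$ and $\mathbf r=(r_1,\dots,r_N)\in[0,\infty)^N$. We say that $F$ *defeats* the index $i$ if

$$\|F-f_i\|_p>\min_j\{C\|F-f_j\|_p+r_j\}. \tag{4}$$

Let $\mathcal B_i=\{\bar F:F\text{ defeats }i\}$, and define the *critical radius*

$$s_*(\mathbf r)=\inf_{y\in\mathbb L_2}\max_i\operatorname{dist}(y,\mathcal B_i). \tag{5}$$

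For $s>0$, the *modulus* of $\mathcal F$ is

$$\rho_C(s)=\sup_{y\in\mathbb L_2}\ \min_i\ \sup_{F:\,\|\bar F-y\|_2<s}\Big\{\|F-f_i\|_p-C\min_j\|F-f_j\|_p\Big\}. \tag{6}$$

This is the best remainder in a deterministic problem where $\bar F$ is observed with an $\mathbb L_2$-error less than $s$. It lies in $[0,D]$, and the definitions give

$$\rho_C(s)\le r\iff s_*(r,\dots,r)\ge s. \tag{7}$$

The passage from random to deterministic noise is in the spirit of Donoho (1994). Radii such as (5) are known to govern error exponents in hypothesis exclusion [Ji et al. (2024)].

2.2. *Estimation relative to convex sets.* White noise has infinite $\mathbb L_2$-norm, so the data cannot serve as $y$ in (5). We build a substitute for them. Let $K_1,\dots,K_M$ be nonempty closed convex subsets of $\mathbb L_2$, and add $K_0=\{0\}$. Let $P_k$ be the metric projection onto $K_k$. For positive weights $w=(w_0,\dots,w_M)$, let $g(w)$ be the unique solution of

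$$\sum_{k=0}^Mw_k\psi_k=0,\qquad\text{where }\psi_k=P_kg-g. \tag{8}$$

The $\psi_k$ will act as data-driven probe functions.

Let $G_u$, $0\le u\le1$, be a cylindrical Brownian bridge on $\mathbb L_2$, independent of the data. That is, its coordinates in an orthonormal basis are independent standard bridges. Then $Y_u:=uY_\varepsilon+\varepsilon G_u$ equals $uf+\varepsilon W_u$, where $W_u$ is a cylindrical Wiener process. For $\theta\in(0,1]$, let the weights evolve by

$$d\ln w_k=\frac{\theta}{\varepsilon^2}\langle\psi_k,dY_u-g\,du\rangle-\frac{\theta^2}{2\varepsilon^2}\|\psi_k\|_2^2\,du,\qquad w_k(0)=1, \tag{9}$$

with $g$ and $\psi_k$ evaluated at $w(u)$. Put $\hat g=\int_0^1g(w(u))\,du$.

LEMMA 1. *Let $0<\beta\le\varkappa$, $\beta^2\ge2\ln(M+1)$ and $\theta=\beta/\varkappa$. Then $\hat g$ is well defined, and for every $k$ and every $f\in K_k$,*

$$\mathbb P_f\{\operatorname{dist}(\hat g,K_k)\ge\varepsilon\varkappa\}\le\bar\Phi(\varkappa-\beta).$$

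The idea of running multiplicative weights over convex constraints that the truth satisfies, and then averaging the iterates, is taken from Kale, Shaeiri and Talwar (2026) and Aamand et al. (2026). Condition (8) is in the spirit of Blackwell (1956). In the continuous-time form (9) the total weight is conserved exactly, and this gives the sharp Gaussian tail.

2.3. *Construction.* We speak of the *exact case* if $p\in\{1,2,\infty\}$ or $\mathbf r=0$. In that case put $n=1$, $\eta=0$ and, for $i\ne j$,

$$S_{ij1}=\{\bar F:\|F-f_i\|_p>C\|F-f_j\|_p+r_j\}. \tag{10}$$

Otherwise choose any integer $n\ge1$ and put $\eta=1/n$. For $l=1,\dots,n$ let $\tau_l=l/(n+1)$ and

$$S_{ijl}=\{\bar F:\|F-f_i\|_p^p>\tau_l^{1-p}C^p\|F-f_j\|_p^p+(1-\tau_l)^{1-p}r_j^p\}. \tag{11}$$

LEMMA 2. *Each $S_{ijl}$ is a convex subset of $\mathcal B_i$. For every $f\in\mathbb L$ and every $j$ there is an $l$ such that, for all $i$,*

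$$\|f_i-f\|_p>(1+\eta)\{C\|f-f_j\|_p+r_j\}\quad\Longrightarrow\quad f\in S_{ijl}.$$

For $\delta\in(0,1)$ put

$$\beta=\sqrt{2\ln(nN^2)},\qquad \varkappa_+=z_{\delta/N}+\beta .$$

Compute $\hat g$ with $\theta=\beta/\varkappa_+$, taking for the $K_k$ the $\mathbb L_2$-closures of the nonempty sets $S_{ijl}$. Our rule is

$$\hat i=\arg\max_i\min_{j,l}\operatorname{dist}(\hat g,S_{ijl}),\qquad \hat f=f_{\hat i}, \tag{12}$$

with ties resolved in favor of the smallest index.

**3. Main results.**

3.1. *Oracle inequality.*

THEOREM 1. *Let $p\in[1,\infty]$, $C\ge1$ and $\delta\in(0,1)$. If $s_*(\mathbf r)\ge\varepsilon\varkappa_+$, then for every $f\in\mathbb L$, with probability at least $1-\delta$, the rule (12) satisfies*

$$\|\hat f-f\|_p\le(1+\eta)\min_j\{C\|f-f_j\|_p+r_j\}. \tag{13}$$

*In particular, one may take $r_j=\rho_C(\varepsilon\varkappa_+)$ for all $j$, and then*

$$\mathbb E_f\|\hat f-f\|_p\le(1+\eta)\{C\Delta(f)+\rho_C(\varepsilon\varkappa_+)\}+\delta D .$$

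REMARK 1. When $C>1$, the slack $\eta$ can be moved into the remainder. Indeed, every candidate has loss at most $C\Delta(f)$ if $(C-1)\Delta(f)\ge D$, and otherwise $\eta C\Delta(f)\le\eta CD/(C-1)$.

The rule can also be derandomized, by reporting the most probable value of $\hat i$ given the data. That value has conditional probability at least $1/N$, so the failure probability is at most $N\delta$. We make no claim about computational efficiency.

3.2. *Lower bound.* The converse holds for every family, with the same $C$ and the same $\mathbf r$.

THEOREM 2. *Let $p\in[1,\infty]$, $C\ge1$ and $\mathbf r\in[0,\infty)^N$. Every selection rule $\tilde f$ satisfies*

$$\sup_{f\in\mathbb L}\mathbb P_f\Big\{\|\tilde f-f\|_p>\min_j\{C\|f-f_j\|_p+r_j\}\Big\}\ge\bar\Phi\Big(\frac{s_*(\mathbf r)}{\varepsilon}+z_{1/N}\Big).$$

Let $r^*(C,\delta)$ be the infimum of those $r\ge0$ for which some selection rule satisfies (2). Theorems 1 and 2, combined with (7), give the following.

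COROLLARY 1. *Let $\delta<1/N$ and $\varkappa_-=z_\delta-z_{1/N}$. For every family $\mathcal F$, every $p\in[1,\infty]$ and every $C\ge1$,*

$$r^*(C,\delta)\ge\rho_C(\varepsilon\varkappa_-),\qquad r^*\big((1+\eta)C,\delta\big)\le(1+\eta)\rho_C(\varepsilon\varkappa_+).$$

Thus whatever a selection rule achieves at noise level $\varepsilon$, the rule (12) achieves, up to the factor $1+\eta$, at noise level $\varepsilon\varkappa_-/\varkappa_+$. Since $\bar\Phi(z+a)\le e^{-a^2/2}\bar\Phi(z)$ for $z,a\ge0$,

$$z_\delta-\sqrt{2\ln N}\le\varkappa_-\le\varkappa_+\le z_\delta+\sqrt{2\ln N}+\sqrt{2\ln(nN^2)} .$$

The ratio $\varkappa_-/\varkappa_+$ therefore tends to 1 when $\ln(nN)=o(\ln(1/\delta))$. When $\delta\le N^{-2}$ and $n\le1/\delta$, it is bounded below by an absolute positive constant, because then $\varkappa_-\ge z_\delta-z_{\sqrt\delta}$.

REMARK 2. Shifts of order $\sqrt{\ln N}$ are needed on both sides. Let $p=\infty$.

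(a) Take the indicators of $N$ disjoint sets of measure $\varepsilon^2(\ln N)/4$, for $\varepsilon$ small; this is essentially the family in Goldenshluger's lower bound. Theorem 3(i) below gives $r^*(C,1/5)\ge1/2$ for all $C$. Yet Proposition 1(i) gives $\rho_5(\varepsilon\sqrt{\ln N}/8)=0$.

(b) Take the functions $\pm1_B$ for $N/2$ disjoint sets $B$ of measure less than $s^2$. Choosing $y=0$ and $F=-f_i$ in (6) gives $\rho_C(s)\ge2$. A uniformly random candidate has loss at most $\Delta(f)+1$, unless it is the negative of the best one. Hence $r^*(C,1/N)\le1$, however small $s$ is.

3.3. *Evaluation of the modulus.* Put

$$a_j(y,s)=\inf\{\|x-f_j\|_p:x\in\mathbb L,\ \|x-y\|_2<s\},$$

$$e_s(g)=\inf\{\|g-h\|_p:h\in\mathbb L,\ \|h\|_2\le2s\}.$$

PROPOSITION 1. *Let $s>0$.*

(i) *One has $s_*(\mathbf r)\ge s$ for*

$$r_j=\max_i\Big\{\|f_i-f_j\|_p-\frac{C-1}2\,e_s(f_i-f_j)\Big\}. \tag{14}$$

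(ii) *For any probe functions as in (3), the numbers (14) satisfy $r_j\le\gamma+2s\max_{i\ne j}\|\psi_{ji}\|_2$.*

(iii) *If $p\in\{1,\infty\}$, then*

$$\rho_C(s)=\sup_y\min_i\max_j\{\|f_i-f_j\|_p-(C-1)a_j(y,s)\}.$$

By (i) and (ii), Theorem 1 contains the bound (3) for all probe sets at once, with $\varkappa_+$ in place of $\varkappa_0$ and with the factor $1+\eta$. For $n\le1/\delta$ we have $\varkappa_+\le2\sqrt{2\ln(N^2/\delta)}$. The gain over (3) can be as large as the loss itself.

EXAMPLE 1. Let $p=4$, $C=3$ and $\varepsilon\le1/2$, and let $B$ be a set of measure $\varepsilon^4$. Take $f_1=0$, and let $f_2$ equal $2/\varepsilon$ on $B$ and $2$ elsewhere, so that $D<2.4$. We show in Section 5.4 that:

- for $\delta\le1/4$, the remainder (3) is at least $1/3$, *whatever the probe functions*;
- $\rho_3(0.09)=0$.

Thus (2) holds with $C=3$, $r=0$ and $\delta$ exponentially small in $\varepsilon^{-2}$.

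**4. Fixed confidence levels.** For $\delta\ge1/N$, Corollary 1 gives no lower bound. The natural benchmark is then a local packing, as in Birgé (2006). Let $\omega_C(\sigma)$ be the supremum of those $r\ge0$ for which there exist $M\ge2$, $y\in\mathbb L_2$ and $x_1,\dots,x_M\in\mathbb L$ with

$$\|x_k-y\|_2\le\frac\sigma2\sqrt{\ln M},\qquad \|x_k-x_l\|_p>C\{\Delta(x_k)+\Delta(x_l)\}+2r\quad(k\ne l). \tag{15}$$

If there is no such $r$, put $\omega_C(\sigma)=0$. Note that $\omega_C(\sigma)\le D/2$.

THEOREM 3. *Let $p\in[1,\infty]$ and $C\ge1$, and let $\mathcal F$ be any family.*

(i) *If an arbitrary estimator, not necessarily a selection rule, satisfies (2) with $\delta=1/5$, then $r\ge\omega_C(\varepsilon)$.*

(ii) *For an integer $m\ge1$ and $\delta\le1/3$ put*

$$\Lambda=\max\{(\ln N)^{1/m},\ln(m/\delta)\},\qquad\sigma=12\varepsilon\sqrt{m\Lambda}.$$

*There is a selection rule such that for every $f\in\mathbb L$, with probability at least $1-\delta$,*

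$$\|\hat f-f\|_p\le(4C+5)^m\max\{\Delta(f),\omega_C(\sigma)\}.$$

Part (i) is the standard Fano-type argument. By Markov's inequality it also applies to risks: the bound $\mathbb E_f\|\tilde f-f\|_p\le C\Delta(f)+r$ for all $f$ forces $5r\ge\omega_{5C}(\varepsilon)$. Part (ii) reduces the gap between the two noise levels from $\sqrt{\ln N}$ to $(\ln N)^{1/(2m)}$, with constants that do not depend on $N$. The next result shows that this trade-off has the right form.

THEOREM 4. *Let $p\ne2$, $C\ge17$, $\varepsilon>0$ and $\Gamma\ge2$, and let $m\ge1$ be an integer. There exist $H>0$ and a family with $4\Gamma^{2m}\le\ln N\le7\Gamma^{2m}$ such that $\omega_C(\varepsilon\Gamma/6)\le2^{1-m}H$, while every estimator satisfies*

$$\max_{f\in\mathcal F}\mathbb P_f\{\|\tilde f-f\|_p\ge H/4\}\ge1/2 .$$

Here $\varepsilon\Gamma/6\ge\varepsilon(\ln N)^{1/(2m)}/16$. Consequently, for no constant $A$ is the remainder $A\,\omega_C(A\varepsilon)$ attainable with $\delta<1/2$ for all families. Applying Theorem 4 with $m-1$ and a large $\Gamma$ also shows that the factor $(4C+5)^m$ in Theorem 3 cannot be replaced by anything smaller than $2^{m-4}$.

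We do not obtain exact constants for $\delta\ge1/N$, for the expected loss, or for estimators that may leave $\mathcal F$. In those settings our two-sided bounds are the ones in Theorem 3.

**5. Proofs.**

5.1. *Proof of Lemma 1.* (1) Let $\bar w=w/\sum_kw_k$ and $T_w=\sum_k\bar w_kP_k$. Projections are nonexpansive and $P_0=0$, so $T_w$ is a contraction with constant $1-\bar w_0$. Equation (8) says that $T_wg=g$, so it has a unique solution. Moreover,

$$\|g(w)\|_2\le\frac{\|T_w0\|_2}{\bar w_0},\qquad \|g(w)-g(w')\|_2\le\frac1{\bar w_0}\sum_k|\bar w_k-\bar w_k'|\,\|P_kg(w')\|_2 .$$

Hence the coefficients of (9) are locally Lipschitz functions of $(\ln w_k)\in\mathbb R^{M+1}$. The equation has a unique strong solution up to an explosion time. By the Cameron–Martin theorem, the laws of $(Y_u)$ for different $f\in\mathbb L_2$ are equivalent. So the solution is one measurable function of the path $(Y_u)$, the same for all $f$.

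(2) By Itô's formula, $dw_k=\theta\varepsilon^{-2}w_k\langle\psi_k,dY_u-g\,du\rangle$. Summing over $k$ and using (8), we get $\sum_kw_k\equiv M+1$. Therefore

$$\ln w_k(u)\le\beta^2/2\qquad\text{for all }k\text{ and }u. \tag{16}$$

Fix $k$ and put

$$Z_u=\varepsilon^{-1}\int_0^u\langle\psi_k,dW\rangle,\qquad V_u=\varepsilon^{-2}\int_0^u\|\psi_k\|_2^2 .$$

Then $Z$ is a continuous local martingale with quadratic variation $V$, and

$$\ln w_k(u)=\frac\theta{\varepsilon^2}\int_0^u\langle\psi_k,f-g\rangle-\frac{\theta^2}2V_u+\theta Z_u . \tag{17}$$

By the characterization of the metric projection,

$$\langle\psi_k,x-g\rangle\ge\|\psi_k\|_2^2\qquad\forall x\in K_k. \tag{18}$$

(3) We show that there is no explosion. Let $a=\operatorname{dist}(f,K_k)$. Inequality (18) with $x=P_kf$ gives

$$\langle\psi_k,f-g\rangle\ge\|\psi_k\|_2^2-a\|\psi_k\|_2\ge\tfrac34\|\psi_k\|_2^2-a^2 .$$

Since $\theta\le1$, (17) implies $\ln w_k(u)\ge\theta(Z_u+V_u/4)-\theta a^2/\varepsilon^2$. The positive local martingale $\exp(-Z_u/2-V_u/8)$ has almost surely bounded paths, so $\ln w_k$ is bounded below. Together with (16), this rules out explosion on $[0,1]$.

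(4) Now let $f\in K_k$. By (16)–(18),

$$\theta(1-\theta/2)V_u+\theta Z_u\le\beta^2/2\qquad\text{for all }u\le1 .$$

On the event $\{V_1\ge\varkappa^2\}$, evaluate this at the first time when $V_u=\varkappa^2$. With $\theta=\beta/\varkappa$ we obtain $Z_u\le-\varkappa(\varkappa-\beta)$. By the Dambis–Dubins–Schwarz theorem, $Z_u=\widetilde W(V_u)$ for a standard Brownian motion $\widetilde W$. Hence

$$\mathbb P_f\{V_1\ge\varkappa^2\}\le\mathbb P\{\widetilde W(\varkappa^2)\le-\varkappa(\varkappa-\beta)\}=\bar\Phi(\varkappa-\beta).$$

Finally, convexity of the distance gives $\operatorname{dist}(\hat g,K_k)\le\int_0^1\|\psi_k\|_2\,du\le\varepsilon\sqrt{V_1}$. □

5.2. *Proofs of Lemma 2 and Theorem 1.*

PROOF OF LEMMA 2. Given mixtures $F,F'$ and $\lambda\in(0,1)$, concatenate their lists, multiplying the weights by $\lambda$ and $1-\lambda$ respectively. The new mixture has mean $\lambda\bar F+(1-\lambda)\bar F'$.

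For $p<\infty$, the $p$th powers of its distances are the corresponding convex combinations. This proves convexity of (11). It also proves convexity of (10) when $p=1$, and when $\mathbf r=0$ and $p<\infty$.

For $p=\infty$, suppose that $\|F-f_j\|_\infty\ge\|F'-f_j\|_\infty$. The concatenation is exactly as far from $f_j$ as $F$ is, and at least as far from $f_i$. So it satisfies the inequality in (10) whenever $F$ does.

For $p=2$, the inequality in (10) reads

$$\phi(F):=\|F-f_i\|_2^2-C^2\|F-f_j\|_2^2-2Cr_j\|F-f_j\|_2>r_j^2 .$$

We have $\|F-x\|_2^2=\|\bar F-x\|_2^2+\|F-\bar F\|_2^2$ and $C\ge1$, so $\phi(\bar F)\ge\phi(F)$. Thus $S_{ij1}=\{x\in\mathbb L:\phi(x)>r_j^2\}$, and $\phi$ is concave on $\mathbb L$.

The remaining assertions are immediate for (10), so consider (11). The inclusion in $\mathcal B_i$ follows from

$$(a+b)^p\le\tau^{1-p}a^p+(1-\tau)^{1-p}b^p,\qquad a,b\ge0,\quad0<\tau<1. \tag{19}$$

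Now let $a=C\|f-f_j\|_p$ and $b=r_j$. If $a+b=0$, any $l$ will do. Otherwise put $\xi=a/(a+b)$ and $l=\max\{1,\lceil n\xi\rceil\}$. Then $n\xi\le l\le n\xi+1$, so that $\tau_l\ge\xi/(1+\eta)$ and $1-\tau_l\ge(1-\xi)/(1+\eta)$. Therefore

$$\tau_l^{1-p}a^p+(1-\tau_l)^{1-p}b^p\le(1+\eta)^{p-1}(a+b)^p,$$

which gives the required implication. □

PROOF OF THEOREM 1. Since $S_{ijl}\subset\mathcal B_i$, it follows from (5) and (12) that, for all $j$ and $l$,

$$\operatorname{dist}(\hat g,S_{\hat ijl})\ge\max_i\operatorname{dist}(\hat g,\mathcal B_i)\ge s_*(\mathbf r)\ge\varepsilon\varkappa_+ .$$

Let $j$ attain the minimum in (13), and let $l$ be given by Lemma 2. Both indices are nonrandom. If (13) fails, then $\hat i\ne j$ and $f\in S_{\hat ijl}$. So for some $i\ne j$ with $f\in S_{ijl}$ we have $\operatorname{dist}(\hat g,S_{ijl})\ge\varepsilon\varkappa_+$.

The number $M$ of sets satisfies $M+1\le nN^2$. By Lemma 1 and the union bound, (13) fails with probability at most $(N-1)\bar\Phi(\varkappa_+-\beta)\le\delta$. The last assertion follows from (7) and from the bound $\|\hat f-f\|_p\le\Delta(f)+D$, which always holds. □

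5.3. *Proof of Theorem 2.* The proof uses a finely oscillating random signal, a standard device in nonparametric testing [Ingster and Suslina (2003)]. We may assume that $s_*(\mathbf r)<\infty$.

(1) Let $s>s_*(\mathbf r)$, and choose $y$ with $\operatorname{dist}(y,\mathcal B_i)<s$ for all $i$. Fix an index $i$ with $\mathbb P_y\{\tilde f=f_i\}\ge1/N$. There is a mixture $F=\{(\alpha_k,x_k)\}$ that defeats $i$ and satisfies $\|\bar F-y\|_2<s$. By the Neyman–Pearson lemma,

$$\mathbb P_{\bar F}\{\tilde f=f_i\}\ge\bar\Phi(z_{1/N}+s/\varepsilon). \tag{20}$$

(2) Partition $\mathcal D_0$ into sets $A_1,\dots,A_\nu$ of measure $1/\nu$. Draw independent labels $k_1,\dots,k_\nu$ from the law $(\alpha_k)$, and put $\mathbf f=\sum_lx_{k_l}1_{A_l}\in\mathbb L$. We claim that, for every $j$,

$$\|\mathbf f-f_j\|_p\to\|F-f_j\|_p\quad\text{in probability as }\nu\to\infty. \tag{21}$$

For $p<\infty$, $\|\mathbf f-f_j\|_p^p$ is a sum of independent terms and has mean $\|F-f_j\|_p^p$. Its $l$th term lies between $0$ and $c_l=\int_{A_l}\max_k|x_k-f_j|^p$. The variance is at most $\max_lc_l\sum_lc_l$, which tends to zero by absolute continuity of the integral.

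For $p=\infty$, we always have $\|\mathbf f-f_j\|_\infty\le\|F-f_j\|_\infty$. If $v<\|x_k-f_j\|_\infty$, the set $\{|x_k-f_j|>v\}$ has some measure $\mu>0$, and it meets at least $\mu\nu$ cells in positive measure. The probability that none of these cells gets the label $k$ is at most $(1-\alpha_k)^{\mu\nu}$, which tends to zero. This proves (21).

The inequality (4) is strict, so $\mathbf f$ defeats $i$ with probability tending to one.

(3) Let $\mathbb Q=\mathbb E\,\mathbb P_{\mathbf f}$, and let $\mathbf f'$ be an independent copy of $\mathbf f$. Then

$$1+\chi^2(\mathbb Q,\mathbb P_{\bar F})=\mathbb E\exp\{\varepsilon^{-2}\langle\mathbf f-\bar F,\mathbf f'-\bar F\rangle\}.$$

The inner product is a sum over cells of independent centered terms. They are bounded in absolute value by $c_l'=\int_{A_l}\max_k|x_k-\bar F|^2$. By Hoeffding's lemma, the expectation is at most $\exp\{\sum_l(c_l')^2/(2\varepsilon^4)\}$, which tends to 1. Hence $\mathbb Q\to\mathbb P_{\bar F}$ in total variation.

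The supremum in the theorem is at least

$$\mathbb E\big[1\{\mathbf f\text{ defeats }i\}\,\mathbb P_{\mathbf f}\{\tilde f=f_i\}\big]=\mathbb P_{\bar F}\{\tilde f=f_i\}+o(1).$$

Now use (20), and let $\nu\to\infty$ and $s\downarrow s_*(\mathbf r)$. □

5.4. *Proofs of Proposition 1 and Example 1.*

PROOF OF PROPOSITION 1. (i) Given $y$, write $a_j=a_j(y,s)$ and let $i$ minimize $a_i$. Let $\|\bar F-y\|_2<s$. For every $j$ we have $a_j\le\|\bar F-f_j\|_p\le\|F-f_j\|_p$. Two points of the ball of radius $s$ around $y$ are within $2s$ of each other, so $e_s(f_i-f_j)\le a_i+a_j\le2a_j$. Therefore

$$\|F-f_i\|_p\le\|F-f_j\|_p+\|f_i-f_j\|_p\le\|F-f_j\|_p+(C-1)a_j+r_j\le C\|F-f_j\|_p+r_j .$$

Thus $F$ does not defeat $i$.

(ii) Let $g=f_j-f_i$ and $\|h\|_2\le2s$. By Hölder's inequality,

$$\tfrac{C-1}2\|g-h\|_p\ge\langle\psi_{ji},g-h\rangle\ge\|g\|_p-\gamma-2s\|\psi_{ji}\|_2 .$$

(iii) It suffices to show that

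$$\sup_{\|\bar F-y\|_2<s}\{\|F-f_i\|_p-C\|F-f_j\|_p\}=\|f_i-f_j\|_p-(C-1)a_j .$$

The inequality "$\le$" follows from the triangle inequality and $a_j\le\|F-f_j\|_p$. For the converse, take $x\in\mathbb L$ with $\|x-y\|_2<s$, put $v=\|x-f_j\|_p$, and let $\alpha>0$ be small.

For $p=1$, let $F$ give weight $\alpha$ to $f_j+(x-f_j)/\alpha$ and weight $1-\alpha$ to $f_j$. For $p=\infty$, let $F$ give weight $\alpha$ to $f_j+v\operatorname{sign}(f_j-f_i)$ and weight $1-\alpha$ to $x$. In both cases

$$\|\bar F-y\|_2<s,\qquad\|F-f_j\|_p=v,\qquad\|F-f_i\|_p\ge(1-2\alpha)\|f_i-f_j\|_p+v .$$

Let $\alpha\to0$ and take the infimum over $x$. □

VERIFICATION OF EXAMPLE 1. We have $\|f_2\|_4=2(2-\varepsilon^4)^{1/4}>7/3$ and $\|f_21_B\|_2=2\varepsilon$. If $\|\psi\|_{4/3}\le1$, then $|\langle\psi,f_2\rangle|\le2+2\varepsilon\|\psi\|_2$. Hence $\gamma+2\varepsilon\|\psi\|_2\ge1/3$ for each probe. Since $\varkappa_0\ge z_{\delta/2}\ge1$, the first claim follows.

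For the second claim, the symmetry $x\mapsto f_2-x$ lets us assume that the average of $y$ over $B^c$ is at least 1. We choose $i=2$. Let $\|\bar F-y\|_2<0.09$. Since $|B^c|\ge0.9$, the average of $\bar F$ over $B^c$ is at least $0.9$. Below, integrals include the averaging over the mixture.

Jensen's inequality gives $\int_{B^c}F^4\ge0.9^4|B^c|$. The identity

$$17x^4-40x+32-(x-2)^4=(4x^2+x-4)^2+7x^2$$

then yields

$$\int_{B^c}(F-f_2)^4\le17\int_{B^c}F^4-4|B^c|\le81\int_{B^c}F^4-41 .$$

By (19) with $\tau=1/4$, we also have $\int_B(F-f_2)^4\le64\int_BF^4+38$. Adding the two bounds gives $\|F-f_2\|_4\le3\|F-f_1\|_4$. Hence $\rho_3(0.09)=0$. □

5.5. *Proof of Theorem 3.* (i) Suppose that $r<\omega_C(\varepsilon)$, and take points as in (15) with $\sigma=\varepsilon$. The events $E_k=\{\|\tilde f-x_k\|_p\le C\Delta(x_k)+r\}$ are disjoint, so $\mathbb P_y(E_k)\le1/M$ for some $k$. By the Cauchy–Schwarz inequality,

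$$\mathbb P_{x_k}(E_k)\le\big[\mathbb P_y(E_k)\exp\{\|x_k-y\|_2^2/\varepsilon^2\}\big]^{1/2}\le M^{-3/8}<4/5 .$$

This contradicts (2).

(ii) Put $\omega=\omega_C(\sigma)$ and $\lambda=2C+2$. The rescaled increments $m(Y_{k/m}-Y_{(k-1)/m})$, $k=1,\dots,m$, are independent observations of the form (1) with noise level $\varepsilon\sqrt m$. We use them in $m$ rounds of elimination, starting from $J=\{1,\dots,N\}$.

(1) *One round.* Let $|J|=\nu\ge2$; if $|J|=1$, we stop. Apply Lemma 1 to a new observation and to the $\mathbb L_2$-closures of the balls

$$\{x\in\mathbb L:\|x-f_j\|_p\le\|f_j-f_l\|_p/(2\lambda)\},\qquad j,l\in J,\ j\ne l .$$

Take $\beta=2\sqrt{\ln\nu}$ and $\varkappa=\beta+\sqrt{2\ln(m/\delta)}$. Put $s=\varepsilon\sqrt m\,\varkappa$ and $a_j=a_j(\hat g,s)$.

Go through $J$ in nondecreasing order of $a_l$. Keep $l$ if $\|f_l-f_k\|_p>\lambda a_l+2\omega$ for every $k$ already kept. The kept indices form the new set $J'$.

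(2) *The set shrinks.* Distinct $k,l\in J'$ satisfy $\|f_k-f_l\|_p>(C+1)(a_k+a_l)+2\omega$. Choose $x_k\in\mathbb L$ with $\|x_k-\hat g\|_2<s$ and with $\|x_k-f_k\|_p$ sufficiently close to $a_k$. These points satisfy the second condition in (15) for some $r>\omega$. If $|J'|\ge2$, the definition of $\omega$ therefore forces $s>(\sigma/2)\sqrt{\ln|J'|}$. Since $s^2\le8m\varepsilon^2\{\ln\nu+\ln(m/\delta)\}$, in all cases

$$\ln|J'|\le\frac{4s^2}{\sigma^2}\le\frac{\ln\nu+\ln(m/\delta)}{4\Lambda}\le\frac{\ln\nu}{4\Lambda}+\frac14 .$$

As $\Lambda\ge1$, after $m$ rounds the logarithm of the number of survivors is at most

$$\frac{\ln N}{(4\Lambda)^m}+\frac13\le\frac7{12}<\ln2 .$$

Exactly one candidate remains, and we select it.

(3) *A good candidate survives.* Condition on the earlier rounds. Let $j\in J$ minimize $\|f-f_j\|_p$, and call this minimum $v$. The balls around $f_j$ with $\|f_j-f_l\|_p\ge2\lambda v$ are nested and contain $f$. If there are any, apply Lemma 1 to the smallest. With probability at least $1-\delta/m$,

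$$a_j\le\|f_j-f_l\|_p/(2\lambda)\quad\text{for all }l\in J\setminus\{j\}\text{ with }\|f_j-f_l\|_p\ge2\lambda v .$$

Suppose that this holds and that $j$ is discarded. Then $\|f_j-f_k\|_p\le\lambda a_j+2\omega$ for some $k\in J'$. Consequently, either $\|f_j-f_k\|_p<2\lambda v$ or $\|f_j-f_k\|_p\le4\omega$. So, whether or not $j$ is kept,

$$\min_{k\in J'}\|f-f_k\|_p\le(2\lambda+1)\max\{v,\omega\}.$$

Since $2\lambda+1=4C+5$, iterating over the $m$ rounds completes the proof. □

5.6. *Proof of Theorem 4.* For $k=1,\dots,m$ put

$$h_k=2^{-k}H,\qquad s_k=\varepsilon\Gamma^k,\qquad b_k=\lceil\exp(4\Gamma^{2k})\rceil .$$

Consider words $v=(v_1,\dots,v_k)$ with $1\le k\le m$ and $v_l\in\{1,\dots,b_l\}$. To a word of length $k$ attach a positive multiple $\varphi_v$ of the indicator of a set $B_v$, with $\|\varphi_v\|_p=h_k$ and $\|\varphi_v\|_2=s_k$. This requires $|B_v|^{1/2-1/p}=s_k/h_k$. All the sets $B_v$ can be made disjoint, by taking $H$ large if $p>2$ and small if $p<2$.

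For a word $v$ of length $m$, let $f_v$ be the sum of $\varphi_{v'}$ over the nonempty prefixes $v'$ of $v$. These functions form the family $\mathcal F$. Note that

$$4\Gamma^{2k}\le\ln(b_1\cdots b_k)\le7\Gamma^{2k}.$$

(1) *Estimation is hard.* Let $E_a$ be the event that $\|\tilde f-f_v\|_p<H/4$ for some $v$ with $v_1=a$. Words with different first letters give functions at distance at least $H/2$. So these events are disjoint, and $\mathbb P_0(E_a)\le1/b_1$ for some $a$.

Let $\mathbb Q$ be the average of $\mathbb P_{f_v}$ over the words with $v_1=a$. Split pairs of such words according to the length $k$ of their common prefix. This gives

$$1+\chi^2(\mathbb Q,\mathbb P_0)\le\sum_{k=1}^m\frac{\exp(\Gamma^2+\dots+\Gamma^{2k})}{b_2\cdots b_k}\le2e^{\Gamma^2}.$$

By the Cauchy–Schwarz inequality, $\mathbb Q(E_a)\le(2e^{-3\Gamma^2})^{1/2}<1/2$. The lower bound follows.

(2) *The modulus is small.* Suppose that (15) holds with $\sigma=\varepsilon\Gamma/6$ and $r\ge2h_m$. Let $f_{(a)}\in\mathcal F$ be nearest to $x_a$, and put $\Delta_a=\Delta(x_a)$. Then

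$$\|f_{(a)}-f_{(b)}\|_p>16(\Delta_a+\Delta_b)+4h_m\qquad(a\ne b). \tag{22}$$

In particular, the $M$ corresponding words are distinct. Let $k$ be the least length at which their prefixes are all distinct, so that $\ln M\le7\Gamma^{2k}$.

Two of the words, say those of $a$ and $b$, share their first $k-1$ letters. Hence $\|f_{(a)}-f_{(b)}\|_p\le4h_k$. By (22), $k<m$ and $\Delta_a+\Delta_b<h_{k+1}/2$.

Let $v$ be the prefix of length $k+1$ of the word of $a$, and let $B=B_v$. On $B$ we have $f_{(a)}-f_{(b)}=\varphi_v$, and

$$\int_B\varphi_v=|B|^{1/q}h_{k+1}=|B|^{1/2}s_{k+1}.$$

Hölder's inequality gives

$$\|x_a-x_b\|_2\ge|B|^{-1/2}\int_B(x_a-x_b)\ge|B|^{1/q-1/2}(h_{k+1}-\Delta_a-\Delta_b)\ge s_{k+1}/2 .$$

On the other hand, (15) gives

$$\|x_a-x_b\|_2\le\sigma\sqrt{\ln M}\le(\sqrt7/6)\,s_{k+1}<s_{k+1}/2 .$$

This contradiction shows that $\omega_C(\varepsilon\Gamma/6)\le2h_m=2^{1-m}H$. □
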